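\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\hocolim}{\operatorname*{hocolim}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BG}{\mathsf B}
\newcommand{\sm}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\ov}{\overline}
\newcommand{\up}[1]{^{\langle #1\rangle}}

\begin{document}

\title{Brown--Gitler spectra over a base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
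At the prime 2, we prove the Brown--Gitler theorem for spaces over any base $B$ with polynomial cohomology. If one kills the twisted Steenrod operations that vanish on the $n$th homology of every space over $B$, then the secondary ones, and so on, no new characteristic class ever appears. When $H^*(B)$ is finitely generated we prove the converse, so that this property characterizes polynomial cohomology.

We obtain equivariant Brown--Gitler spectra for elementary abelian 2-groups and the classical compact Lie groups. They realize the injective modules $J_V(n)$ of Lannes and Zarati. They have the Brown--Gitler property, although in general they are not retracts of suspension spectra. The same argument extends the fiberwise stable form of the Brown--Peterson universal space to $n$-manifolds equipped with a principal bundle.
\end{abstract}

\maketitle

\section{Introduction and main results}

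Homology and cohomology have coefficients in $\F$, and $A$ is the Steenrod algebra. A class of degree $n$ in the homology of a space generates a quotient of the free unstable right $A$-module $G(n)$. Brown and Gitler \cite{BG} proved that this remains true to all higher orders: there is a finite spectrum $T(n)$ with homology $G(n)$, and every such class is carried by a stable map out of $T(n)$.

The obstruction problems that motivated their theorem are twisted, since they take place over a classifying space. Brown and Peterson \cite{BP2} carried out a version of the construction over $BO$, for the normal bundles of $n$-manifolds. This was the starting point of Cohen's work on immersions \cite{Co}.

Here we determine the bases over which the construction works. One of our inputs is Kuhn's action of the Dyer--Lashof algebra on the Adams spectral sequences for maps out of the $T(n)$ \cite{Ku}.

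\subsection{The Brown--Gitler tower over a space}

Throughout, $B$ is a connected CW complex with finite skeleta, and $\Lambda=H^*(B)$. A \emph{spectrum over $B$} is a local system $E$ of spectra on $B$. Given a CW complex $Y$ and a map $p\colon Y\ra B$, we put
\[
\ov E=\hocolim_B E,\qquad H^*(E)=H^*(\ov E),\qquad E_n(Y)=\pi_n\bigl(\hocolim_Y p^*E\bigr).
\]
We write $H$ for the mod 2 Eilenberg--MacLane spectrum, and also for the constant spectrum over $B$ with this fiber.

A class $\theta\in H^i(E)$ is a map $E\ra\Sigma^iH$ over $B$, and so gives an operation $\theta_*\colon E_n(Y)\ra H_{n-i}(Y)$. In particular $\A=H^*(H)$ is the Massey--Peterson algebra of twisted Steenrod operations \cite{MP}, generated by $\Lambda$ and $A$. Let
\[
I_n(E)=\{\theta\in H^*(E)\mid \theta_*E_n(Y)=0\text{ for all }Y\ra B\}.
\]
This is an $\A$-submodule of $H^*(E)$, natural in $E$.

\begin{defn}
Let $E$ be bounded below, with cohomology of finite type, and let $n\geq0$. The \emph{Brown--Gitler tower} of $E$ in degree $n$ begins with $E^{(0)}=E$. Given $E^{(s)}$, let
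\[
k_s\colon E^{(s)}\ra K^{(s+1)}
\]
be the map to a product of suspensions of $H$ given by a minimal set of $\A$-generators of $I_n(E^{(s)})$. Let $E^{(s+1)}$ be its fiber, and put $E[n]=\holim_sE^{(s)}$.

We say that $E$ \emph{has no higher classes} in degree $n$ if, for every $s$, the map $H^*(E)\ra H^*(E^{(s)})/I_n(E^{(s)})$ is onto.
\end{defn}

By construction, every element of $E_n(Y)$ lifts up the tower. The question is whether the lifts have characteristic classes that could not be seen on $E$. The theorem of Brown and Gitler says that they do not, when $B$ is a point and $E=H$.

\begin{thm}\label{main}
If $\Lambda$ is a polynomial algebra, then $H$ has no higher classes in any degree. Conversely, if $\Lambda$ is a finitely generated algebra and $H$ has no higher classes in any degree, then $\Lambda$ is a polynomial algebra.
\end{thm}

The first statement allows infinitely many generators. It applies to $BO$, $BSO$, $BU$ and the spaces $K(\Z/2,j)$ with $j\geq1$. It also applies to $B\Gamma$ when $\Gamma$ is $(\Z/2)^r$, a torus, $O(r)$, $SO(r)$, $U(r)$ or $Sp(r)$.

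Let $\BG(m)$ be the 2-completed $m$-dual of $T(m)$. This is the Brown--Gitler spectrum that is usually indexed by $\lfloor m/2\rfloor$. Write $P_Y(t)$ for the Poincar\'e series of $Y$, and put
\[
D_s(t)=\prod_{i=0}^{s-1}\bigl(1-t^{2^s-2^i}\bigr)^{-1}.
\]

\begin{thm}\label{properties}
Suppose that $\Lambda$ is polynomial. The map $H[n]\ra H$ has the following properties.

{\bf (a)} It induces an isomorphism $\A/I_n(H)\cong H^*(H[n])$, and $H[n]_n(Y)\ra H_n(Y)$ is onto for every $Y\ra B$.

{\bf (b)} Any map $E'\ra H$ with the two properties in (a) lifts to a cohomology isomorphism $E'\ra H[n]$.

{\bf (c)} $\ov{H[n]}\simeq\bigvee_\lambda\Sigma^{|\lambda|}\BG(n-|\lambda|)$, where $\lambda$ runs over a homogeneous basis of $\Lambda^{\leq n}$.

{\bf (d)} Let $Y$ have finite skeleta, and let $r\geq1$. Then $H[n]_{n-r}(Y)$ has a complete filtration whose $s$th quotient, $s\geq0$, is an $\F$-vector space of dimension equal to the coefficient of $t^n$ in
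\[
t^{1+2^s(r-1)}\,D_s(t)\,P_Y(t^{2^s})\,\frac{P_B(t)}{P_B(t^{2^s})}.
\]

{\bf (e)} Let $b$ run over a homogeneous basis of $\Lambda$ as a module over its subring of squares. For $n\geq1$ there is a map $H[n-1]\ra H[n]$ whose cofiber maps by a cohomology isomorphism to
\[
\bigvee_{2m+|b|=n}\Sigma^{n-m}H[m].
\]
\end{thm}

When $B$ is a point, (e) is dual to the cofibration that realizes the Mahowald short exact sequence. Kuhn identifies this extension with a Dyer--Lashof operation \cite[\S1.2]{Ku}.

\subsection{Equivariant Brown--Gitler spectra}

Let $G_B(n)$ be the free unstable right $\A$-module on a class $\iota_n$ of degree $n$. Its linear dual $J_B(n)$ is injective among unstable $\Lambda$-$A$-modules. When $B$ is the classifying space of an elementary abelian 2-group $V$, this is the module $J_V(n)$ of Lannes and Zarati \cite{LZ2}.

\begin{cor}\label{equivariant}
Let $\Gamma$ be a compact Lie group such that $\pi_0\Gamma$ is a 2-group and $H^*(B\Gamma)$ is polynomial. There is a finite module $T_\Gamma(n)$ over the 2-completed spherical group ring of $\Gamma$ whose Borel homology is $G_{B\Gamma}(n)$, and which has the following property. For every $\Gamma$-space $Z$ and every $x\in H_n(Z_{h\Gamma})$, there is a $\Gamma$-map $T_\Gamma(n)\ra(\Sigma^\infty Z_+)^\wedge_2$ sending $\iota_n$ to $x$.
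\end{cor}

Goerss \cite{Go} and Lannes \cite{La} proved that $T(n)$ is a retract of a suspension spectrum. Hunter and Kuhn \cite{HK} proved that, given the cohomology, this is equivalent to the Brown--Gitler property. The equivalence fails over a base.

\begin{prop}\label{not spacelike}
If $\dim H^n(B)\geq2$, then $G_B(n)$ is not a quotient of $H_*(Y)$ for any $Y\ra B$. In particular, if $\dim H^n(B\Gamma)\geq2$, then $T_\Gamma(n)$ is not a retract of the completed suspension spectrum of a $\Gamma$-space.
\end{prop}

So the constructions of $T(n)$ that produce it as such a retract, as in \cite{GLM}, cannot give Corollary~\ref{equivariant}.

\subsection{Manifolds with a bundle}

Let $B'$ be a connected complex with finite skeleta and polynomial cohomology, and let $B=BO\times B'$. An \emph{$n$-manifold over $B$} is a closed smooth $n$-manifold $M$ with a map $M\ra B$ whose first component classifies the stable normal bundle. Let $\mathcal I_n\subset\Lambda$ be the ideal of classes that vanish on all of these. Let $S^\gamma$ be the spectrum over $B$ defined by the universal stable bundle, of virtual rank $0$. Then $S^\gamma_n(Y)$ is the bordism group of $n$-manifolds over $Y$.

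\begin{thm}\label{bordism}
The spectrum $S^\gamma$ over $BO\times B'$ has no higher classes in any degree. The map $S^\gamma[n]_n(Y)\ra S^\gamma_n(Y)$ is onto for every $Y\ra B$. The spectrum $\ov{S^\gamma[n]}$ is a wedge of suspensions of Brown--Gitler spectra, and its cohomology is $\Lambda/\mathcal I_n$ times the Thom class.
\end{thm}

\begin{cor}\label{space}
There is a fibration $B_n\ra BO\times B'$ to which every $n$-manifold over $BO\times B'$ lifts. The map $\Lambda\ra H^*(B_n)$ has kernel $\mathcal I_n$, and it is onto in degrees at most $n-2$.
\end{cor}

When $B'$ is a point, $\mathcal I_n$ was computed in \cite{BP1}, and Theorem~\ref{bordism} is the fiberwise stable form of the main result of \cite{BP2}. In that case Brown and Peterson prove more than Corollary~\ref{space}, since their space has the right cohomology in all degrees.

\subsection{Organization of the rest of the paper}

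In \S\ref{background} we quote what is needed about $G(n)$ and $T(n)$, and extend the Mahowald sequence to $\A$-modules.

The main step is in \S\ref{resolutions}. There we show that certain differentials in a minimal resolution over $\A$ act as zero on all unstable modules. Mahowald sequences bound the ranks of the resolution from above, a theorem of Lannes and Zarati \cite{LZ1} bounds them from below, and the two bounds agree. Over a point, this recursion is the familiar one for iterated loop functors and the lambda algebra; see \cite{Po}.

In \S\ref{realization} we compare the tower with an Adams resolution of a wedge of classical Brown--Gitler spectra. The converse in Theorem~\ref{main} is proved in \S\ref{converse}, using Rodicio's form of Kunz's theorem. The remaining statements are proved in \S\ref{applications}, which ends with the questions left open.

\section{Algebraic background}\label{background}

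\subsection{Modules over $\A$}

As a vector space $\A=\Lambda\otimes A$, and
\begin{equation}\label{cartan}
\Sq^i\cdot\lambda=\sum_j\Sq^j(\lambda)\cdot\Sq^{i-j}.
\end{equation}
A basis of $\Lambda$ is a basis of $\A$ as either a left or a right $A$-module. The antipode of $A$ and the identity of $\Lambda$ extend to an anti-automorphism $\chi$ of $\A$.

For $Y\ra B$, the homology $H_*(Y)$ is a right $\A$-module, dual to $H^*(Y)$. The operation defined by $\theta\in\A$ is $\theta_*x=x\chi(\theta)$.

Unless we say otherwise, modules are right modules, homologically graded and of finite type, and maps have degree zero. The free module $\Sigma^m\A$ has its generator in degree $m$. Modules that are bounded above have minimal free resolutions. A module is \emph{unstable} if $x\Sq^i=0$ whenever $2i>|x|$.

Given a cohomologically graded left module $M$, let $M\up n$ be the right module with $M\up n_k=M^{n-k}$ and $x\theta=\chi(\theta)x$. Each $\xi\in E_n(Y)$ then defines an $\A$-linear map
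\[
H^*(E)\up n\ra H_*(Y),\qquad \theta\mapsto\theta_*\xi.
\]
If $K$ is a finite type wedge of suspensions of $H$ that is bounded below, this identifies $K_n(Y)$ with $\Hom_\A(H^*(K)\up n,H_*(Y))$.

For an $\A$-module $L$, let $WL$ be the span of the elements $x\Sq^i$ with $2i>|x|$. It is an $A$-submodule by the Adem relations. It is a $\Lambda$-submodule by (\ref{cartan}), because $\Sq^j(\lambda)=0$ for $j>|\lambda|$. Thus $uL=L/WL$ is the largest unstable quotient of $L$, over $A$ as well as over $\A$.

We have $G_B(m)=u\Sigma^m\A$. If $L$ is $A$-free on generators of degrees $m_\alpha$, then $uL\cong\bigoplus_\alpha G(m_\alpha)$ as an $A$-module. Here $G(m)=0$ for $m<0$.

For an unstable $A$-module $N_0$, the \emph{coinduced} module
\[
\Hom_A(\A,N_0)\cong H_*(B)\otimes N_0
\]
is an unstable $\A$-module, and it is injective over $\Lambda$. Every unstable $\A$-module embeds in a coinduced one. Since $\A$ is $A$-free,
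\begin{equation}\label{change}
\Ext^s_\A(M,H_*(B)\otimes N_0)\cong\Ext^s_A(M,N_0).
\end{equation}

\subsection{The modules $G(m)$ and the spectra $T(m)$}\label{facts}

We use four known facts. For an unstable $A$-module $N_0$ with Poincar\'e series $P_{N_0}(t)$, define integers $r_s(N_0,d)$ by
\[
\sum_d r_s(N_0,d)t^d=D_s(t)P_{N_0}(t^{2^s}).
\]
We set $r_s(N_0,d)=0$ when $d$ is not an integer.

\smallskip
{\bf (F1)} There are Mahowald exact sequences
\[
0\ra G(m)\ra G(2m)\ra\Sigma G(2m-1)\ra0,\qquad \iota_m\mapsto\iota_{2m}\Sq^m,
\]
and isomorphisms $G(2m+1)\cong\Sigma G(2m)$. See \cite[Prop.~2.3.3]{Sch} for the dual statement.

\smallskip
{\bf (F2)} If $N_0$ is unstable, then $\dim\Ext_A^s(G(m),\Sigma^{1-s}N_0)=r_s(N_0,m-1)$.

This is the calculation of the derived functors of destabilization in \cite{LZ1}. In homological form it follows from \cite[Thm.~1.16 and Lemma~4.33]{KM}, recalled in \cite[\S2]{Ku}. The $\Ext$ group is $\mathcal R_s(N_0)_{m-1}$, where $\mathcal R_s(N_0)$ is the length $s$ part of the free allowable Dyer--Lashof module on $N_0$. The admissible basis of $\mathcal R_s(N_0)$ gives the stated series.

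\smallskip
{\bf (F3)} There is a map $\BG(m)\ra H$ that induces $\Sigma^mA\ra G(m)$ on $H^*(-)\up m$. For every space $Y$, the map $\pi_m(\BG(m)\sm Y_+)\ra H_m(Y)$ is onto \cite{BG}.

Every nonzero element of $G(m)_j$ is detected by some map $G(m)\ra H_*(K(\Z/2,j))$. It follows that $I_m(\BG(m))=0$, where the base is a point.

\smallskip
{\bf (F4)} If $Y$ is a finite complex, every element of total degree $m$ in the $E_2$-term of the Adams spectral sequence for $\pi_*(\BG(m)\sm Y_+)$ is a permanent cycle.

Indeed, these elements make up the groups $\Ext_A^{s,s}(G(m),H_*(Y))$. Since $H_*(Y)$ is unstable, these groups, for all $m$ and $s$, are generated under Dyer--Lashof operations by those with $s=0$ \cite[Thm.~1.16 and Lemma~4.33]{KM}. The elements with $s=0$ are permanent cycles by (F3), and Dyer--Lashof operations act on the spectral sequence \cite[\S\S1.3 and 6]{Ku}.

\smallskip
The identity $D_s(t)=D_{s-1}(t^2)/(1-t^{2^s-1})$ gives
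\[
D_s(t)P_{N_0}(t^{2^s})=\sum_{i\geq0}t^{-i}D_{s-1}(t^2)P_{\Sigma^iN_0}(t^{2^s}).
\]
Comparing coefficients, for $s\geq1$ and all $d\in\Z$ we have
\begin{equation}\label{recursion}
r_s(N_0,d)=\sum_{i\geq0}r_{s-1}\Bigl(\Sigma^iN_0,\frac{d+i}2\Bigr).
\end{equation}

\subsection{The Mahowald sequence over $\A$}

Let $\Q$ be the augmentation ideal of the exterior subalgebra of $A$ generated by the Milnor primitives. The two-sided ideal $A\Q=\Q A$ is generated by the odd squares. The quotient is a copy of $A$ with degrees doubled, in which $\Sq^{2i}$ corresponds to $\Sq^i$. Elements of $\Q$ commute with squares in $\Lambda$.

So for an $\A$-module $L$ we can define an $\A$-module $\psi L$ by
\[
(\psi L)_m=(L/L\Q)_{2m},
\]
with $\Sq^i$ acting as $\Sq^{2i}$, and $\mu\in\Lambda$ acting as $\mu^2$. We call this the \emph{doubled action}. If $L$ is $A$-free, then $\psi L$ is $A$-free on the generators of $L$ that have even degree.

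\begin{lem}\label{mahowald}
If $L$ is $A$-free, there is an exact sequence of $\A$-modules
\[
0\ra u\psi L\xrightarrow{v}uL\ra\Sigma u\Sigma^{-1}L\ra0,
\]
where $v(x)=x\Sq^m$ for $x\in L_{2m}$.
\end{lem}

\begin{proof}
In any unstable module we have $v(x\Sq^{2i})=v(x)\Sq^i$ and $v(x\Sq^{2i+1})=0$. These are the duals of the standard properties of $\Sq_0$.

If $|x|=2m$ and $|\mu|=d$, then (\ref{cartan}) gives
\[
x\Sq^m\mu=\sum_j(x\cdot\Sq^j(\mu))\Sq^{m-j}.
\]
The terms with $j<d$ vanish by instability, and those with $j>d$ vanish in $\Lambda$. Hence $v(x)\mu=v(x\mu^2)$.

So $v$ is well defined and $\A$-linear. As a sequence of $A$-modules, our sequence is a direct sum of the sequences in (F1).
\end{proof}

\subsection{Frobenius free modules}

\begin{defn}
An $\A$-module $L$ is \emph{Frobenius free} if it is bounded above and $A$-free, and $\psi L$ and $\psi\Sigma L$ are $\A$-free. This property is preserved by suspension.
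\end{defn}

Let $F_*\Lambda$ denote $\Lambda$ viewed as a module over itself by squaring. The map $\lambda\otimes\theta\mapsto\lambda\cdot\theta$, with $\theta$ acting by the doubled action, is an isomorphism
\begin{equation}\label{frobenius}
F_*\Lambda\otimes_\Lambda\A\cong\A/\A\Q,
\end{equation}
since both sides are $\Lambda\otimes A$. If $\Lambda$ is polynomial, then $F_*\Lambda$ is free. This proves the following lemma.

\begin{lem}\label{A free}
If $\Lambda$ is polynomial, then $\A$ is Frobenius free. Moreover $u\psi\Sigma^n\A\cong\bigoplus_{2m+|b|=n}G_B(m)$, with $b$ as in Theorem~\ref{properties}(e).
\end{lem}

\begin{lem}\label{Thom free}
Let $B=BO\times B'$, with $\Lambda'=H^*(B')$ polynomial. Then $H^*(S^\gamma)\up n$ is Frobenius free.
\end{lem}

\begin{proof}
We work with the left module $U=H^*(MO)\otimes\Lambda'$, which is $A$-free by Thom's theorem. We must show that $U/\Q U$ is free for the doubled action of $\A$.

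First let $B'$ be a point, and write $\A_O$ and $U_O$ in this case. Then $\A_O$ is a connected Hopf algebra, isomorphic to $H^*(BO)\otimes A$ as a coalgebra, and $U_O/\Q U_O$ is a connected module coalgebra over it. Let $\tau$ be the Thom class. By \cite[Thm.~4.4]{MM}, it suffices to show that the map $\A_O\ra U_O/\Q U_O$ given by acting on $\tau$ is injective. This is a coalgebra map, so injectivity can be checked on primitives.

The primitives of $\A_O$ are spanned by the power sums $s_i\in H^i(BO)$, $i\geq1$, and the Milnor primitives. They act as $s_i^2=s_{2i}$ and as the Milnor basis elements $\Sq(0,\dots,0,2)$. Suppose that
\[
\epsilon\, s_{2i}\tau+\epsilon'\,\Sq(0,\dots,0,2)\tau\in\Q U_O,
\]
where the second term is present only if its degree is $2i$.

Evaluate on $[\mathbb{RP}^{2i}]\in\pi_{2i}(MO)$. Every $A$-decomposable vanishes on this class, and $s_{2i}\tau$ does not. Hence $\epsilon=0$. Since $\tau$ is part of an $A$-basis, $\epsilon'=0$ as well.

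For general $B'$, filter $U$ and $\A$ by degree in $\Lambda'$. The filtration quotients of $U$ are $A$-free, so the associated graded of $U/\Q U$ is $(U_O/\Q U_O)\otimes\Lambda'$. The associated graded algebra of $\A$ is the tensor product $\A_O\otimes\Lambda'$. It acts factorwise, with $\Lambda'$ acting by squaring. The associated graded module is therefore free, and hence so is $U/\Q U$.
\end{proof}

\section{Minimal resolutions}\label{resolutions}

\begin{prop}\label{key}
Let $\Lambda$ be polynomial and let $L$ be Frobenius free. Put $C_0=L$, and let $\cdots\ra C_2\ra C_1\ra WL$ be a minimal $\A$-free resolution. For every unstable $\A$-module $N$ and every $s\geq1$, both of the maps
\[
\Hom_\A(C_{s-1},\Sigma^{1-s}N)\ra\Hom_\A(C_s,\Sigma^{1-s}N)\ra\Hom_\A(C_{s+1},\Sigma^{1-s}N)
\]
are zero.
\end{prop}

\begin{proof}
An inclusion $N\subset N'$ induces an inclusion of complexes. So we may assume that $N=H_*(B)\otimes N_0$ is coinduced. For $M$ bounded above, put
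\begin{align*}
h_s(M,N)&=\sum_k\dim\Tor_s^\A(M,\F)_k\cdot\dim N_{k+s-1},\\
e_s(M,N)&=\dim\Ext^s_\A(M,\Sigma^{1-s}N).
\end{align*}
Apply $\Hom_\A(-,\Sigma^{1-s}N)$ to the minimal resolution of $M$. The number $h_s$ is the dimension of the $s$th term of the resulting complex. Thus $e_s\leq h_s$, with equality exactly when the differentials entering and leaving that term vanish.

We prove two statements by induction on $s$, for all coinduced $N$.
\begin{itemize}
\item[$(1_s)$] $h_s(G_B(m),N)=e_s(G_B(m),N)$ for all $m\geq0$. Here $s\geq0$.
\item[$(2_s)$] $h_{s-1}(\Sigma WL,N)=e_{s-1}(\Sigma WL,N)$ for all Frobenius free $L$. Here $s\geq1$.
\end{itemize}
In $(1_0)$, both sides equal $\dim N_{m-1}$.

The map $\Hom_\A(L,N)\ra\Hom_\A(WL,N)$ is zero because $N$ is unstable. Together with this, $(2_s)$ says exactly that the two maps in the proposition vanish. When $L=\Sigma^m\A$, the complex $C_\bullet$ is the minimal resolution of $G_B(m)$. So $(2_s)$ implies $(1_s)$, by Lemma~\ref{A free}. It remains to show that $(1_{s-1})$ implies $(2_s)$.

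Filter $\Sigma WL$ by the submodules
\[
\Sigma WL\supset W\Sigma L\supset\Sigma^{-1}W\Sigma^2L\supset\Sigma^{-2}W\Sigma^3L\supset\cdots.
\]
Their top degrees tend to $-\infty$, because $L$ is bounded above. By Lemma~\ref{mahowald}, the successive quotients are $\Sigma^{-i}V_i$ for $i\geq0$, where $V_i=u\psi\Sigma^{i+1}L$.

Since $L$ is Frobenius free, each $V_i$ is a finite sum of modules $G_B(m)$. The long exact sequences for $\Tor$, followed by $(1_{s-1})$, give
\[
h_{s-1}(\Sigma WL,N)\leq\sum_{i\geq0}h_{s-1}(V_i,\Sigma^iN)=\sum_{i\geq0}e_{s-1}(V_i,\Sigma^iN).
\]

Let $m_\alpha$ be the degrees of an $A$-basis of $L$. As an $A$-module, $V_i$ is the sum of the modules $G((m_\alpha+i+1)/2)$ for which $m_\alpha+i+1$ is even. By (\ref{change}), (F2) and (\ref{recursion}), the last sum therefore equals
\[
\sum_\alpha\sum_{i\geq0}r_{s-1}\Bigl(\Sigma^iN_0,\frac{m_\alpha-1+i}2\Bigr)=\sum_\alpha r_s(N_0,m_\alpha-1).
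\]
This is a finite sum.

On the other hand, $L$ is $A$-free, so
\[
\Ext_A^{s-1}(WL,\Sigma^{1-s}N_0)\cong\Ext_A^s(uL,\Sigma^{1-s}N_0).
\]
For $s=1$, this isomorphism uses the instability of $N_0$. By (\ref{change}) and (F2),
\[
e_{s-1}(\Sigma WL,N)=\sum_\alpha r_s(N_0,m_\alpha-1).
\]
Hence $h_{s-1}\leq e_{s-1}$, which proves $(2_s)$.
\end{proof}

\begin{cor}\label{series}
If $\Lambda$ is polynomial and $N$ is unstable, then
\[
\sum_{n\geq0}h_s(G_B(n),N)\,t^n=t\,D_s(t)\,P_N(t^{2^s})\,\frac{P_B(t)}{P_B(t^{2^s})}.
\]
\end{cor}

\begin{proof}
As an $A$-module, $G_B(n)$ is $\bigoplus_\lambda G(n-|\lambda|)$. For coinduced $N$, the formula follows from $(1_s)$, (\ref{change}) and (F2), since $P_N=P_BP_{N_0}$.

In general, each coefficient on either side is a linear function of finitely many of the numbers $\dim N_j$. The dimension vectors of the coinduced modules $H_*(B)\otimes\Sigma^j\F$, $j\geq0$, form a unitriangular system. So the two linear functions agree.
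\end{proof}

\section{Geometric realization}\label{realization}

\subsection{Forgetting the base}

\begin{lem}\label{forget}
We have $I_n(E)=I_n(\ov E)$, where the right side is formed over a point. In particular $I_n(\ov E)$ is an $\A$-submodule of $H^*(E)$.
\end{lem}

\begin{proof}
For any space $Y$ we have $E_n(B\times Y)=\pi_n(\ov E\sm Y_+)$. The operation defined by $\theta$ on the right side is $\theta_*$ followed by the projection $H_*(B\times Y)\ra H_*(Y)$. This proves $I_n(E)\subset I_n(\ov E)$.

If $Y$ is a space over $B$, its graph $Y\ra B\times Y$ is a map over $B$ and a section of the projection. This proves the other inclusion.
\end{proof}

For the rest of this subsection and the next, $E$ is connective and $\ov E\simeq\bigvee_\alpha\Sigma^{e_\alpha}H$ is a wedge of finite type. Put
\[
L=H^*(E)\up n,\qquad X=\bigvee_{e_\alpha\leq n}\Sigma^{e_\alpha}\BG(n-e_\alpha).
\]
Let $g_0\colon X\ra\ov E$ be the wedge of the maps in (F3). It induces $L\ra uL$ in cohomology. We have $I_n(X)=0$ by (F3).

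Call a map of spectra \emph{$n$-surjective} if it is onto on $\pi_n(-\sm Y_+)$ for every space $Y$. It is enough to check this for finite $Y$. By (F3), $g_0$ is $n$-surjective.

\begin{lem}\label{kernel}
Let $E'$ be a spectrum over $B$. If $g\colon X\ra\ov{E'}$ is $n$-surjective, then $\ker g^*=I_n(E')$. In particular $I_n(E)\up n=WL$, with no assumption on $\Lambda$.
\end{lem}

\begin{proof}
The inclusion $\ker g^*\subset I_n(\ov{E'})$ follows from $n$-surjectivity. The reverse inclusion holds because $I_n(X)=0$. Now apply Lemma~\ref{forget}.
\end{proof}

\subsection{The tower}

\begin{thm}\label{tower}
Suppose also that $\Lambda$ is polynomial and $L$ is Frobenius free. Then:

{\bf (a)} $E$ has no higher classes in degree $n$.

{\bf (b)} $\ov{E[n]}\simeq X$. Thus $H^*(E[n])=H^*(E)/I_n(E)$ and $I_n(E[n])=0$.

{\bf (c)} $E[n]_n(Y)\ra E_n(Y)$ is onto for every $Y\ra B$.

{\bf (d)} If $I_n(E')=0$, every map $E'\ra E$ over $B$ lifts to $E[n]$.
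\end{thm}

\begin{proof}
Let $C_\bullet$ be as in Proposition~\ref{key}. Put $Z_0=WL$, and $Z_s=\ker(C_s\ra C_{s-1})$ for $s\geq1$. We construct lifts $g_s\colon X\ra\ov{E^{(s)}}$ of $g_0$, each lifting the one before, such that
\begin{itemize}
\item[(i)] $g_s$ is $n$-surjective;
\item[(ii)] $I_n(E^{(s)})\up n\cong\Sigma^sZ_s$ as $\A$-modules. For $s\geq1$, the isomorphism is restriction to the fiber $\Sigma^{-1}K^{(s)}$.
\end{itemize}
Both hold for $s=0$. Suppose that they hold through stage $s$.

By (ii), we may identify $H^*(K^{(s+1)})\up n$ with $\Sigma^sC_{s+1}$. By (i) and Lemma~\ref{kernel}, the image of $k_s^*$ is $\ker g_s^*$. Hence $\ov{k_s}g_s$ is null, and we can choose a lift $g_{s+1}$. The long exact cohomology sequence of the fibration gives an exact sequence of $\A$-modules
\begin{equation}\label{stage}
0\ra uL\ra H^*(E^{(s+1)})\up n\ra\Sigma^{s+1}Z_{s+1}\ra0.
\end{equation}
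The $A$-linear map $g_{s+1}^*$ is a retraction onto $uL$.

Let $F_j$ be the fiber of $g_j$. For $j\leq s$, there are fiber sequences
\[
F_{j+1}\ra F_j\ra\Sigma^{-1}\ov{K^{(j+1)}}.
\]
Since $g_j^*$ is onto, $H^*(\Sigma F_j)=\ker g_j^*$. The second map therefore induces a suspension of the surjection $C_{j+1}\ra Z_j$ in cohomology.

Each $\ov{K^{(j+1)}}$ is a wedge of suspensions of $H$. Thus
\[
X\leftarrow F_0\leftarrow\cdots\leftarrow F_{s+1}
\]
is the beginning of an ordinary Adams resolution of $X$. It realizes the beginning of $C_\bullet$, regarded as an $A$-free resolution of $uL$. Extend it to an Adams resolution that realizes all of $C_\bullet$.

Let $Y$ be a finite complex, and smash this resolution with $Y_+$. In filtration $s+1$ and total degree $n$, the $E_1$-term of the resulting spectral sequence is
\begin{align*}
\pi_n\bigl(\Sigma^{-1}\ov{K^{(s+1)}}\sm Y_+\bigr)&=\Hom_A(C_{s+1},\Sigma^{-s-1}H_*(Y))\\
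&=\Hom_\A(C_{s+1},\Sigma^{-s-1}H_*(B\times Y)).
\end{align*}
The differential $d_1$ vanishes on this group, by Proposition~\ref{key} with $s+2$ in place of $s$. All later differentials vanish on it by (F4). The spectra involved are bounded below and 2-complete, with homology of finite type, so the spectral sequence converges. We conclude that
\[
F_s\ra\Sigma^{-1}\ov{K^{(s+1)}}\quad\text{is $n$-surjective.}
\]

Now take $\xi\in\pi_n(\ov{E^{(s+1)}}\sm Y_+)$. Its image in $\pi_n(\ov{E^{(s)}}\sm Y_+)$ lifts to $X$, by (i). After subtracting the image of this lift under $g_{s+1}$, we may assume that $\xi$ comes from the fiber $\Sigma^{-1}\ov{K^{(s+1)}}$. It then comes from $F_s$, and hence from $X$. This proves (i) at stage $s+1$.

Lemma~\ref{kernel} now shows that $\ker g_{s+1}^*=I_n(E^{(s+1)})$. So this complement to $uL$ in (\ref{stage}) is an $\A$-submodule. This proves (ii) at stage $s+1$, and also (a).

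Since $E$ is connective, $I_n(E)$ lies in cohomological degrees greater than $n/2$. By minimality, the generators of $C_{s+1}$ lie in cohomological degrees greater than $s+n/2$. Hence
\begin{equation}\label{connectivity}
K^{(s+1)}\text{ is $(\lfloor n/2\rfloor+1)$-connective for all $s$,}
\end{equation}
and all the $E^{(s)}$ are connective.

A homotopy colimit over a complex with finite skeleta commutes with the limit of a tower that is uniformly bounded below. Thus $\ov{E[n]}\simeq\holim_s\ov{E^{(s)}}$. Also $\holim_sF_s\simeq*$, because the $F_s$ form an Adams resolution of the 2-complete spectrum $X$. This proves (b).

By definition, $k_s$ is zero on $E^{(s)}_n(Y)$. So every class in $E_n(Y)$ has a compatible family of lifts. If $Y$ is finite, the family comes from $E[n]_n(Y)$. Every class comes from a finite $Y$, and (c) follows.

Finally, for any map $E'\ra E^{(s)}$, the components of $k_s$ pull back into $I_n(E')$. If this module is zero, the map lifts to $E^{(s+1)}$. This proves (d).
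\end{proof}

\subsection{Proofs of Theorems \ref{properties} and \ref{bordism}}

By Lemma~\ref{A free}, Theorem~\ref{tower} applies to $E=H$. This proves the first half of Theorem~\ref{main}, and parts (a) and (c) of Theorem~\ref{properties}.

For (b), the two hypotheses imply that $I_n(E')=0$. So Theorem~\ref{tower}(d) provides a lift. It is an isomorphism in cohomology, since both cohomologies are the same quotient of $\A$.

For (d), replacing $Y$ by $S^{n-m}\times Y$ shows that each $k_s$ vanishes on $H^{(s)}_m(Y)$ for all $m\leq n$. Thus, for $r\geq1$ and $s\geq1$, there are exact sequences
\[
0\ra\Hom_\A(C_s,\Sigma^{r-s}H_*(Y))\ra H^{(s)}_{n-r}(Y)\ra H^{(s-1)}_{n-r}(Y)\ra0.
\]
The tower of groups in degree $n-r+1$ is also surjective, so $H[n]_{n-r}(Y)=\lim_sH^{(s)}_{n-r}(Y)$. The $s$th filtration quotient has dimension $h_s(G_B(n),\Sigma^{r-1}H_*(Y))$, which is given by Corollary~\ref{series}.

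For (e), using $S^1\times Y$ shows that $I_n\subset I_{n-1}$. So $I_n(H[n-1])=0$, and $H[n-1]\ra H$ lifts to $H[n]$. Let $C$ be the cofiber of the lift. By Lemmas~\ref{mahowald} and~\ref{A free},
\[
H^*(C)\up n\cong\bigoplus_{2m+|b|=n}G_B(m).
\]
This module injects into $H^*(H[n])\up n$, so $I_n(C)=0$. Its generators are maps $\Sigma^{m-n}C\ra H$, and these lift to $H[m]$ by Theorem~\ref{tower}(d). Together the lifts give the required cohomology isomorphism. \qed

\medskip
For Theorem~\ref{bordism}, note that $\ov{S^\gamma}=MO\sm B'_+$ is a finite type wedge of suspensions of $H$. So Theorem~\ref{tower} applies, by Lemma~\ref{Thom free}.

Every element of $S^\gamma_n(Y)$ is the image of the fundamental class of an $n$-manifold $M$ over $B$. On that class, $\lambda$ times the Thom class takes the value $\lambda\cap[M]$. By Poincar\'e duality, $I_n(S^\gamma)$ is therefore $\mathcal I_n$ times the Thom class. \qed

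\section{Proof of the converse in Theorem \ref{main}}\label{converse}

Suppose that $\Lambda$ is finitely generated and that $H$ has no higher classes in any degree. Put $W(n)=W\Sigma^n\A$. By Lemma~\ref{kernel}, this is $I_n(H)\up n$.

\begin{lem}\label{exact}
For $n\geq0$, the functor $\Hom_\A(W(n),-)$ is exact on unstable modules.
\end{lem}

\begin{proof}
Let $C_1\ra W(n)$ be a minimal free cover, with kernel $Z_1$. The restriction of $H^*(H^{(1)})\up n$ to the fiber $\Sigma^{-1}K^{(1)}$ has image $\Sigma Z_1\subset\Sigma C_1$.

By hypothesis, each class in $H^*(H^{(1)})$ is the sum of a class pulled back from $H$ and a class in $I_n(H^{(1)})$. Both kinds vanish on the image of
\[
(\Sigma^{-1}K^{(1)})_n(Y)=\Hom_\A(\Sigma C_1,H_*(Y)).
\]
Thus every map $\Sigma C_1\ra H_*(Y)$ kills $\Sigma Z_1$.

Now $u\Sigma C_1$ is a sum of modules $G_B(m)$. By Lemma~\ref{kernel}, the elements of these modules are separated by maps to the modules $H_*(Y)$. Hence $u\Sigma W(n)=u\Sigma C_1$.

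Since $u\Sigma^{-1}u=u\Sigma^{-1}$, it follows that $uW(n)=uC_1$. This is a finite sum of modules $G_B(m)$, so it is projective among unstable modules.
\end{proof}

Put $V(n)=u\psi\Sigma^n\A$. Lemma~\ref{mahowald} gives an exact sequence
\[
0\ra W(n+1)\ra\Sigma W(n)\ra V(n+1)\ra0.
\]
For unstable $N$ we obtain an exact sequence
\begin{equation}\label{three}
0\ra\Hom_\A(V(n+1),\Sigma N)\ra\Hom_\A(W(n),N)\ra\Hom_\A(W(n+1),\Sigma N).
\end{equation}

The last map is onto when $N=H_*(B)\otimes N_0$ is coinduced. To see this, use (\ref{change}) and (F2). A basis element $\lambda$ of $\Lambda$, with $m=n-|\lambda|$, contributes the dimensions
\[
r_0\Bigl(N_0,\frac{m-1}2\Bigr),\qquad r_1(N_0,m-1),\qquad r_1(\Sigma N_0,m)
\]
to the three terms. By (\ref{recursion}), the middle number is the sum of the other two.

Choose a resolution $\F\ra N^\bullet$ by coinduced modules. Then (\ref{three}) gives a short exact sequence of complexes. By Lemma~\ref{exact}, the second and third complexes have cohomology only in degree $0$. So $\Hom_\A(V(n+1),\Sigma N^\bullet)$ has no cohomology in degree $2$.

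By (\ref{frobenius}), the sum of these complexes over $n\geq0$ is the complex of homogeneous $\Lambda$-linear maps of all degrees from $F_*\Lambda$ to $\Sigma N^\bullet$. Each $N^i$ is injective over $\Lambda$. Therefore
\[
\Ext^2_\Lambda(F_*\Lambda,\F)=0,
\]
and the finitely generated graded module $F_*\Lambda$ has finite projective dimension.

Rodicio \cite{Ro}, extending Kunz \cite{Kunz}, proved that a Noetherian local ring of prime characteristic is regular if its Frobenius map has finite flat dimension. So the localization of $\Lambda$ at its augmentation ideal is regular. A connected graded algebra with this property is polynomial. \qed

\section{Applications and open questions}\label{applications}

\begin{proof}[Proof of Corollary \ref{equivariant}]
Spectra over $B\Gamma$ are modules over the spherical group ring of $\Gamma$. Let $R$ be the 2-completion of this ring. Then $H[n]$ is a connective 2-complete $R$-module, and $\pi_*(H\sm_RH[n])=H_*(\ov{H[n]})$ is finite dimensional.

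The ring $\pi_0R=\Z_2[\pi_0\Gamma]$ is local with residue field $\F$, and each $\pi_iR$ is finitely generated over $\Z_2$. By Nakayama's lemma, $H[n]$ has an $R$-cell structure with one cell for each element of a basis of this homology. So it is a finite $R$-module.

Let $T_\Gamma(n)=\Sigma^nF_R(H[n],R)$. Duality identifies its Borel homology with $H^*(H[n])\up n=G_{B\Gamma}(n)$. A class $x\in H_n(Z_{h\Gamma})$ lifts to $H[n]_n(Z_{h\Gamma})$, by Theorem~\ref{properties}(a). The lift determines an element of $\pi_n(H[n]\sm_R(\Sigma^\infty Z_+)^\wedge_2)$. Its adjoint is a map $T_\Gamma(n)\ra(\Sigma^\infty Z_+)^\wedge_2$ sending $\iota_n$ to $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{not spacelike}]
Suppose that $H_*(Y)\ra G_B(n)$ is onto. The target is one dimensional in degree $n$, and is generated by $\iota_n$. So the homology of a single path component $Y_0$ already maps onto it. But $H_0(Y_0)=\F$, whereas $G_B(n)_0\cong H^n(B)$.
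\end{proof}

\begin{proof}[Proof of Corollary \ref{space}]
Smash $S^\gamma[n]\ra S^\gamma$ fiberwise with $S^{-\gamma}$, to obtain a map $E'\ra S^0$ over $B$. By Theorem~\ref{bordism} and the Thom isomorphism, $H^*(E')=\Lambda/\mathcal I_n$. Let $B_n\ra B$ be the fibration whose fiber over $b$ is the homotopy fiber of $\Omega^\infty E'_b\ra\Omega^\infty S^0$ over the unit.

If $M$ is an $n$-manifold over $B$, Atiyah duality identifies $S^\gamma[n]_n(M)\ra S^\gamma_n(M)$ with the map from sections of $E'$ over $M$ to sections of $S^0$ over $M$. This map is onto, so the unit section lifts. Such a lift is a lift of $M$ to $B_n$.

There is a tautological map from the fiberwise suspension spectrum of $B_n$, with disjoint base points, to $E'$. So $\Lambda\ra H^*(B_n)$ factors through $\Lambda/\mathcal I_n$. Its kernel is no larger than $\mathcal I_n$, since all $n$-manifolds over $B$ lift.

By (\ref{connectivity}), the fiber of $E'_b\ra S^0$ is $\lfloor n/2\rfloor$-connective. By the Freudenthal theorem, the tautological map is therefore $2\lfloor n/2\rfloor$-connected on each fiber. It follows that $H^j(E')\cong H^j(B_n)$ for $j\leq n-2$.
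\end{proof}

We end with three things that are not proved here.

First, when $\Lambda$ is finitely generated and not polynomial, Theorem~\ref{main} shows that the Brown--Gitler tower acquires higher classes. It does not rule out some other spectrum over $B$ with the properties in Theorem~\ref{properties}(a), obtained by making special choices of lifts. We do not know whether one always exists.

Second, we have not shown that Corollary~\ref{space} can be extended through degrees $n-1$ and $n$, as it can when $B'$ is a point.

Third, the geometric problem left open by \cite{BG,BP2,Co} is the embedding conjecture. It says that every closed $n$-manifold embeds in $\mathbb R^{2n-\alpha(n)+1}$, where $\alpha(n)$ is the number of ones in the binary expansion of $n$. We do not prove it. Its obstructions are twisted over $(BO\times BO)_{h\Sigma_2}$, whose cohomology is not polynomial, so our theorems do not apply to it directly.

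\end{document}
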